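\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Lattice path matroids: short proofs]{Lattice path matroids:
short proofs for the Tutte polynomial and the $\beta$ invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ and $Q$ be lattice paths with the same endpoints and with $P$
weakly below $Q$. Bonin, de Mier, and Noy showed that the paths
between $P$ and $Q$ are the bases of a matroid whose Tutte polynomial
counts these paths by their North steps on $Q$ and their East steps on
$P$. We derive this theorem, including the description of the active
elements of each basis, from the rank definition of the polynomial and
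one telescoping inequality. We use neither the Tutte--Crapo theorem on
activities, nor duality, nor minors. We also reprove their theorem
that the paths under a certain staircase number $k$ times a Catalan
number, by summing one identity and without the Cycle Lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper gives simpler proofs of the principal results of Bonin,
de~Mier, and Noy~\cite{bmn} on lattice path matroids. Their central
theorem \cite[Theorem~5.4]{bmn} identifies the internal and external
activities of a basis with the numbers of steps of two kinds that its
path shares with the boundary. It makes the Tutte polynomial a
generating function for paths, and so computable in polynomial time.
Their other principal theorem \cite[Theorem~8.3]{bmn} counts the paths
under a periodic staircase and thereby evaluates a $\beta$ invariant.
We prove both in full, assuming no result of~\cite{bmn}.

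The computation of activities in~\cite{bmn} is brief, but it reaches
the Tutte polynomial only through the theorem of Tutte and
Crapo~\cite{crapo} that the rank and activity expansions of that
polynomial agree. Ardila's independent treatment of the Catalan
case~\cite{ardila} depends on the same theorem. A second route,
indicated in \cite[Section~6]{bmn}, uses the deletion-contraction rule
and a description of the minors. Our proof needs none of this. We show
that an arbitrary path, followed backward and corrected only when it
would leave the region, is corrected as few times as possible. The
formula for the polynomial and the description of the activities each
follow in a few lines.

The staircase theorem is proved in~\cite{bmn} by constructing $k$
special rotations of each Dyck path. The shortest earlier proof that we
know is due to Chapman, Chow, Khetan, Moulton, and
Waters~\cite[Section~2]{cckmw}, who cut a path into blocks and show, by
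Raney's form of the Cycle Lemma, that exactly one rotation of the
blocks respects the boundary; see also~\cite[Theorem~15]{ir}. That
proof is already short, and we keep its blocks. What we remove is its
main step: we never locate a good rotation, nor prove that one exists
or is unique. Instead the number of paths turns out to be a sum of $k$
equal terms, each a Catalan number.

Section~\ref{sec:back} fixes terminology. Section~\ref{sec:lpm} treats
the correction of paths, and Section~\ref{sec:tutte} deduces the main
theorem (Theorem~\ref{thm:main}). Section~\ref{sec:computing} recovers
the polynomial-time algorithm and gives a shorter derivation of the
generating function for the $k$-Catalan matroids.
Section~\ref{sec:beta} contains the staircase theorem
(Theorem~\ref{thm:stair}), whose proof can be read on its own.

We write $[n]$ for $\{1,\dots,n\}$ and $X\sd Y$ for the symmetric
difference of $X$ and $Y$. The symbol $\mathbf{1}(\cdot)$ is $1$ if the
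enclosed statement holds and $0$ otherwise.

\section{Background}\label{sec:back}

In this section we collect the definitions we need; see~\cite{ox} for
more on matroids. All bases of a matroid $M$ have the same size
$\rk(M)$, and the \emph{rank} $\rk(X)$ of a subset $X$ of the ground
set is the largest value of $|X\cap B|$ over the bases $B$. Call a
basis $B$ \emph{nearest} to $X$ if it minimizes $|X\sd B|$. Since
$|X\sd B|=|X|+\rk(M)-2|X\cap B|$, a nearest basis has
$|X\cap B|=\rk(X)$, and therefore
\begin{equation}\label{eq:near}
\rk(M)-\rk(X)=|B-X|,\qquad |X|-\rk(X)=|X-B|.
\end{equation}

A \emph{transversal} of a list of sets $N_1,\dots,N_r$ is a set of $r$
distinct representatives, one from each $N_i$. When transversals
exist, they are the bases of the \emph{transversal matroid} of the
list.

Our lattice paths start at $(0,0)$ and have steps $E=(1,0)$ and
$N=(0,1)$. We identify a path of a given length with the set $X$ of
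positions of its North steps. Its \emph{height} after $s$ steps is
$h_X(s)=|X\cap[s]|$.

\section{Lattice path matroids}\label{sec:lpm}

In this section we find a nearest basis to any set in a lattice path
matroid. Fix paths $P=\{u_1<\dots<u_r\}$ and $Q=\{l_1<\dots<l_r\}$
from $(0,0)$ to $(m,r)$ with $h_P\le h_Q$.

\begin{dfn}
The \emph{lattice path matroid} $M[P,Q]$ is the transversal matroid on
$[m+r]$ of the intervals $N_i=\{l_i,\dots,u_i\}$, for $i\in[r]$. Its
\emph{region} $R$ is the set of lattice points $(s-h,h)$ with
$0\le s\le m+r$ and $h_P(s)\le h\le h_Q(s)$.
\end{dfn}

The following is \cite[Theorem~3.3]{bmn}, with essentially its original
proof.

\begin{lemma}\label{lem:bases}
The bases of $M[P,Q]$ are the paths from $(0,0)$ to $(m,r)$ in $R$.
\end{lemma}

\begin{proof}
Let $B=\{b_1<\dots<b_r\}$. As $h_B(s)\ge i$ is equivalent to
$b_i\le s$, the path $B$ lies in $R$ exactly when $l_i\le b_i\le u_i$
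for all $i$. In that case $B$ is a transversal; in particular $P$ is
one. Conversely, in a transversal $B$ the representatives of
$N_1,\dots,N_i$ are at most $u_i$ and those of $N_i,\dots,N_r$ are at
least $l_i$, so $l_i\le b_i\le u_i$.
\end{proof}

Call the North steps of $Q$ and the East steps of $P$, viewed as
segments in the plane, \emph{forced}. For a basis $B$, let $F(B)$ be
the set of $s$ for which the $s$-th step of $B$ is forced.

To explain the name, consider a point $(s-h,h)$ of $R$ with $s\ge1$.
Its West neighbor is outside $R$ exactly when $h>h_Q(s-1)$, that is,
when the point ends a North step of $Q$. Its South neighbor is outside
$R$ exactly when $h\le h_P(s-1)$, that is, when the point ends an East
step of $P$. Since $h_P\le h_Q$, these cannot both occur. Thus a forced
step is the only way to enter its endpoint from $R$, and a point of $R$
other than the origin that ends no forced step can be entered in both
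ways.

\begin{dfn}
For $X\subseteq[m+r]$, the basis $\varphi(X)$ is traced backward from
$(m,r)$ as follows. For $s=m+r,\dots,1$, its $s$-th step is the forced
step into the current point, if there is one; otherwise it is North if
$s\in X$ and East if $s\notin X$.
\end{dfn}

Once this walk has followed a basis $B$ back to the end of step $s$, it
follows step $s$ as well exactly when $s\in F(B)$ or $s\notin X\sd B$.
Hence
\begin{equation}\label{eq:fiber}
\varphi(X)=B\quad\text{if and only if}\quad X\sd B\subseteq F(B).
\end{equation}

\begin{lemma}\label{lem:nearest}
The basis $\varphi(X)$ is nearest to $X$.
\end{lemma}

\begin{proof}
Let $B=\varphi(X)$, let $A$ be any basis, and let
$d_s=|h_B(s)-h_A(s)|$ be the gap between the two paths. We claim that
for each $s\in[m+r]$,
$$\mathbf{1}(s\in X\sd B)-\mathbf{1}(s\in X\sd A)\le d_s-d_{s-1}.$$
If the $s$-th steps of $A$ and $B$ have the same direction, both sides
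are $0$. Otherwise each side is $\pm1$, so we need only consider
$s\in X\sd B$, in which case the step of $B$ is forced. Then either $B$
goes North along the upper boundary while $A$, starting weakly below
it, goes East; or $B$ goes East along the lower boundary while $A$,
starting weakly above it, goes North. Either way the gap grows by $1$,
which proves the claim. Summing over $s$ gives
$|X\sd B|-|X\sd A|\le d_{m+r}-d_0=0$.
\end{proof}

\section{Tutte polynomials}\label{sec:tutte}

In this section we prove the main theorem. The Tutte polynomial of a
matroid $M$ is the sum, over all subsets $X$ of the ground set,
\begin{equation}\label{eq:tutte}
t(M;x,y)=\sum_X(x-1)^{\rk(M)-\rk(X)}(y-1)^{|X|-\rk(X)}.
\end{equation}
Give $[m+r]$ its usual order. An element $s$ is \emph{active} for a
basis $B$ if there is no $j<s$ for which $B\sd\{j,s\}$ is a basis. The
\emph{internal activity} $i(B)$ counts the active elements in $B$, and
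the \emph{external activity} $e(B)$ counts those outside $B$.

\begin{thm}\label{thm:main}
The active elements for a basis $B$ of $M[P,Q]$ are the elements of
$F(B)$. Thus $i(B)$ is the number of North steps that $B$ shares with
$Q$, and $e(B)$ is the number of East steps that $B$ shares with $P$.
Moreover,
$$t(M[P,Q];x,y)=\sum_B x^{i(B)}y^{e(B)},$$
where $B$ ranges over the paths from $(0,0)$ to $(m,r)$ in $R$.
\end{thm}

\begin{proof}
Let $s\in F(B)$. A basis that agrees with $B$ beyond position $s$
passes through the end of the $s$-th step of $B$, and so must use that
step. Hence $s$ is active.

Let $s\notin F(B)$ and put $X=B\sd\{s\}$. The walk for $X$ follows $B$
back to the end of step $s$ and then obeys $X$, so
$X\sd\varphi(X)\subseteq[s-1]$. This set is nonempty because
$|X|\ne r$, and has size at most $|X\sd B|=1$ by
Lemma~\ref{lem:nearest}. So $\varphi(X)=B\sd\{j,s\}$ for some $j<s$,
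and $s$ is not active.

Finally, group the terms of~\eqref{eq:tutte} according to
$\varphi(X)$. By~\eqref{eq:fiber}, the sets with $\varphi(X)=B$ are the
sets $B\sd Y$ with $Y\subseteq F(B)$. By Lemma~\ref{lem:nearest}
and~\eqref{eq:near}, together they contribute
\[
\sum_{Y\subseteq F(B)}(x-1)^{|Y\cap B|}(y-1)^{|Y-B|}
=x^{|F(B)\cap B|}\,y^{|F(B)-B|}=x^{i(B)}y^{e(B)}.\qedhere
\]
\end{proof}

\noindent\textsc{Example.} For $P=EEN$ and $Q=NEE$, the map $\varphi$
sends $\emptyset$ to $\{1\}$ and any other set $X$ to $\{\max X\}$. The
three fibers contribute $x$, $y$, and $y^2$.

\smallskip

The idea of grouping subsets into intervals, one for each basis, is
Crapo's~\cite{crapo}, and the fibers of $\varphi$ are his intervals.
Dawson~\cite{dawson} constructed such partitions for general families
of sets. Ardila \cite[Proposition~2.2]{ardila} found the rank function
of the Catalan matroid by correcting a path to a Dyck path. Our
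contribution is to replace the general theory behind the partition by
the gap inequality in Lemma~\ref{lem:nearest}.

\section{Computing Tutte polynomials}\label{sec:computing}

In this section we draw two consequences of Theorem~\ref{thm:main}. The
first is obtained just as in \cite[Section~6]{bmn}.

\begin{cor}
Given $P$ and $Q$, one can compute $t(M[P,Q];x,y)$ in time polynomial
in $m+r$.
\end{cor}

\begin{proof}
Give forced North steps weight $x$, forced East steps weight $y$, and
other steps weight $1$. Set $f(0,0)=1$, and for any other $v\in R$ let
$f(v)$ be the sum, over the one or two steps $uv$ with $u\in R$, of
$f(u)$ times the weight of $uv$. By Theorem~\ref{thm:main}, $f(m,r)$ is
the Tutte polynomial. There are at most $(m+1)(r+1)$ points, and each
$f(v)$ has at most $(m+1)(r+1)$ coefficients, none exceeding $2^{m+r}$.
\end{proof}

The second is \cite[Theorem~5.6]{bmn}, on the \emph{$k$-Catalan
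matroids} $M^k_n=M[E^{kn}N^n,(E^kN)^n]$. Call the bases of these
matroids, for all $n\ge0$, \emph{$k$-paths}, and let $C=C(z)$ count
them, with $z$ marking North steps. The original proof uses two
decompositions of paths. We observe that the first, which is standard,
suffices. For $k=1$, compare \cite[Theorem~3.6]{ardila}.

\begin{thm}
For every positive integer $k$,
$$\sum_{n\ge0}t(M^k_n;x,y)z^n
=1+\frac{xzy^k}{1-z\sum_{l=1}^k y^lC^{k-l+1}}\cdot\frac{1}{1-xzC^k}.$$
\end{thm}

\begin{proof}
Let the \emph{level} of $(a,b)$ be $a-kb$. The $k$-paths are the paths
that end at level $0$ and never have negative level. By
Theorem~\ref{thm:main}, $x$ marks returns to level $0$ and $y$ marks
initial East steps. Cutting a $k$-path with exactly one return at its
last visits to the levels $1,\dots,k$ writes it uniquely as
$EP_1EP_2\cdots EP_kN$, where the $P_l$ are arbitrary $k$-paths. Let
$D=D(y,z)$ count these paths, so that $D(1,z)=zC^k$. Cutting at all
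returns shows that the required series is $1+xD/(1-xzC^k)$.

With $x=1$, the nonempty $k$-paths are counted by $DC$. In
$EP_1\cdots EP_kN$, either every $P_l$ is empty, or the initial run of
East steps ends inside the first nonempty $P_l$. Therefore
$$D=zy^k+z\sum_{l=1}^k y^l\,(DC)\,C^{k-l},$$
and solving this linear equation gives the formula.
\end{proof}

\section{The $\beta$ invariant}\label{sec:beta}

In this section we prove the staircase theorem and deduce the value of
the corresponding $\beta$ invariant. Let
$C_j=\frac{1}{j+1}\binom{2j}{j}$. Replacing $E$ by $(1,1)$ and $N$ by
$(1,-1)$ turns the next statement into \cite[Theorem~8.3]{bmn}.

\begin{thm}\label{thm:stair}
For positive integers $k$ and $n$, exactly $k\,C_{kn-1}$ paths from
$(0,0)$ to $(kn-1,kn-1)$ stay weakly below the staircase
$N^{k-1}(E^kN^k)^{n-1}E^{k-1}$.
\end{thm}

\begin{proof}
Let $L=kn$. Write each of the $\binom{2L-2}{L-1}$ paths to $(L-1,L-1)$
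as $N^{c_1}EN^{c_2}E\cdots EN^{c_L}$, so that $c=(c_1,\dots,c_L)$
ranges over the sequences of nonnegative integers with sum $L-1$. Put
$$S_j=jk-(c_1+\dots+c_{jk})\qquad(0\le j\le n),$$
so $S_0=0$ and $S_n=1$. Call $c$ \emph{good} if its path stays weakly
below the staircase. This means that for $0<j<n$ at most $jk-1$ North
steps precede the $jk$-th East step, or equivalently that
$S_1,\dots,S_{n-1}$ are all at least $1$. Hence
\begin{equation}\label{eq:min}
\mathbf{1}(c\text{ is good})
=\min(S_1,\dots,S_n)-\min(S_0,\dots,S_{n-1}).
\end{equation}
Indeed, if $c$ is good the two minima are $1$ and $0$, and otherwise
both equal $\min(S_1,\dots,S_{n-1})$.

Denote the second minimum by $\mu(c)$. The first is then $S_1+\mu(c')$,
where $c'$ is $c$ with its first $k$ entries moved to the end. Since
$c\mapsto c'$ is a bijection, the terms $\mu(c')$ and $\mu(c)$ cancel
when we sum~\eqref{eq:min} over all $c$. By symmetry each $c_i$ has
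average $(L-1)/L$, so the number of good sequences is
\[
\sum_c S_1=\sum_{i=1}^k\sum_c(1-c_i)
=\frac{k}{L}\binom{2L-2}{L-1}=k\,C_{L-1}.\qedhere
\]
\end{proof}

The devices in this proof come from the theory of random walks.
Comparing the extreme partial sums of a sequence and of its shift is
the idea of Dyson's proof of Kac's formula for the expected
maximum~\cite{kac}. Expressing a ballot condition as the increment of a
running minimum is found in the work of Tak\'acs~\cite{takacs}; see
also~\cite{kallenberg}.

The same proof applies to the staircase
$N^{l-1}(E^kN^l)^{n-1}E^{k-1}$. There the $c_i$ sum to $ln-1$, we take
$S_j=jl-(c_1+\dots+c_{jk})$, and $S_1$ has average $1/n$. This gives
the count $\frac1n\binom{(k+l)n-2}{kn-1}$ of~\cite{cckmw}.

The invariant $\beta(M)$ is the coefficient of $x^1y^0$ in $t(M;x,y)$.
We finish with \cite[Corollary~8.4]{bmn}. For a polyhedral treatment of
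all valuative invariants of the matroids in question, see~\cite{cly}.

\begin{cor}
The matroid $M[E^{kn}N^{kn},(N^kE^k)^n]$ has $\beta$ invariant
$k\,C_{kn-1}$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, we must count the bases whose first step is
North and which use no other North step of the upper path. The second
condition says that for $1\le j<kn$ the $(j+1)$-st North step has
abscissa greater than $k\lfloor j/k\rfloor$. Such a path begins with
$NE$. Deleting these two steps is a bijection onto the paths to
$(kn-1,kn-1)$ whose $j$-th North step has abscissa at least
$k\lfloor j/k\rfloor$ for every $j$. These are the paths counted in
Theorem~\ref{thm:stair}.
\end{proof}

\end{document}
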